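\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\GA}{\mathfrak A}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\BB}{\mathbf B}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BS}{\mathbf S}
\newcommand{\BG}{\mathbf G}
\newcommand{\BK}{\mathbf K}
\newcommand{\CE}{\mathcal E}
\newcommand{\CR}{\mathcal R}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Laplacian in a rough narrow strip]
{On the spectrum of the Dirichlet Laplacian in a narrow strip with a rough boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet Laplacian in $\{0<y<\e h(x)\}$ near the bottom of its spectrum, with no assumption on the smoothness of $h$ or on its maxima. We show that the compression of the resolvent at the threshold to a suitable transverse mode is exactly the inverse of a second order ODE operator. The complementary block is $O(\e^2)$, with an absolute constant, and this order is optimal. A less accurate reduction, with a potential given by one cell problem, holds for every open subset of a strip. For the classical potential $\pi^2\e^{-2}h^{-2}$ we find the sharp error in the H\"older classes. The critical exponent is $2/3$.
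\end{abstract}
\maketitle

\section{Introduction}

In \cite{FS1,FS2} Friedlander and Solomyak considered the positive Dirichlet Laplacian $\Delta_\e$ in
\[
\Om_\e=\{(x,y):x\in I,\ 0<y<\e h(x)\}.
\]
They assumed that $h$ attains its maximum $M$ only at $x=0$, is $C^1$ elsewhere, and equals $M-c_\pm|x|^m+O(|x|^{m+1})$ near $0$, with $m\ge1$. Their proofs also use the boundedness of $h'/h$. They obtained two-term asymptotics of the eigenvalues by approximating $(\Delta_\e-\pi^2M^{-2}\e^{-2})^{-1}$ with the inverse of a one-dimensional Schr\"odinger operator. The error of this approximation is $O(\e^{3\alpha})$, where $\alpha=2/(m+2)$; see theorems 2.2 and 5.1 in \cite{FS2}.

Here we show that the reduction of dimension needs none of these assumptions. For every $h$ there is an ODE operator that reproduces all the inverse eigenvalues up to $C\e^2$ (theorem \ref{t:exact}). For every open subset of a strip there is a Schr\"odinger operator that reproduces all the wavelengths up to $C\e$ (theorem \ref{t:open}). We also determine how smooth $h$ must be for the classical potential to be valid, and with what error (theorems \ref{t:expl} and \ref{t:sharp}). Under the assumptions of \cite{FS2} this improves the bound $O(\e^{3\alpha})$ for every $m>1$.

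Later work on this problem imposes some structure on the boundary. Complete expansions for smooth $h$ are due to Borisov and Freitas \cite{BF}. Tubes, piecewise smooth plates and periodic oscillations are treated in \cite{OV}, \cite{NPT} and \cite{BCFP,P}. General adiabatic reductions are given in \cite{LT,KRRS}. The abstract theorem of \cite{KRRS} is the closest to theorem \ref{t:expl}. It requires a bounded commutator between $\partial_x$ and the transverse projection, which here means $h'/h\in L^\infty$. Estimates that are uniform over a class of non-smooth domains were obtained, for convex domains, by Jerison and Grieser \cite{J,GJ}; see the survey \cite{G}.

Several of our tools are borrowed. Section \ref{s:exact} combines invariant embedding (see \cite{HR}), Hadamard's variational formula and a Carleson type estimate. The use of a torsion-like function in section \ref{s:open} follows Dal Maso and Garroni \cite{DG}; compare the landscape function of \cite{FM}.

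\section{Setting of the problem and formulation of main results}

\subsection{Preliminaries}
Rescaling $h$ and $\e$, we take $M=\pi$. Let $I=(a,b)$ be a finite or infinite interval. Let $h:I\to(0,\pi]$ be lower semicontinuous; this only says that $\Om_\e$ is open. Put
\[
\GA_\e=\Delta_\e-\e^{-2}\ge0 .
\]
We write $\lambda_j(T)$ for the min-max values of an operator $T$. Functions are real. Functions and resolvents are extended by zero when necessary. Constants $C,c>0$ are absolute unless the statement being proved allows otherwise.

A \emph{mode} is a measurable function $e(x,y)$ on $\Om_\e$ with $\int e^2dy=1$ for $x\in I$. It defines an isometry and a projection,
\[
\Pi_e:L^2(I)\to L^2(\Om_\e),\quad \Pi_e\chi=\chi e;\qquad P_e^\perp=1-\Pi_e\Pi_e^* .
\]

\subsection{Exact reduction of dimension}
Given $\rho>0$ on $I$, consider the form $\int_I\rho^{-2}|(\rho\chi)'|^2dx$. Its domain consists of those $\chi\in L^2(I)$ for which $\rho\chi$ is locally absolutely continuous, $\rho\chi\to0$ at $b$, and the integral is finite. The corresponding operator is
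\[
\BQ_\rho=-\rho\frac d{dx}\rho^{-2}\frac d{dx}\rho .
\]
For smooth $\rho$ this is the Schr\"odinger operator with potential $\rho\,(1/\rho)''$.

\begin{thm}\label{t:exact}
Let $\e>0$ and let $\GA_\e$ be positive definite. There are a mode $e\ge0$ and a function $\rho>0$ such that
\begin{equation}\label{e:exact}
\Pi_e^*\GA_\e^{-1}\Pi_e=\BQ_\rho^{-1},\qquad
\|P_e^\perp\GA_\e^{-1}P_e^\perp\|\le C\e^2 .
\end{equation}
Consequently,
\begin{gather}
0\le\lambda_j(\GA_\e)^{-1}-\lambda_j(\BQ_\rho)^{-1}\le C\e^2\qquad\text{for all }j,\label{e:eig}\\
\|\GA_\e^{-1}-\Pi_e\BQ_\rho^{-1}\Pi_e^*\|\le C\e\,\lambda_1(\GA_\e)^{-1/2},\label{e:off}
\end{gather}
and $0\le\GA_\e^{-1}-U\BQ_\rho^{-1}U^*\le C\e^2$ for some isometry $U$. The constant $C$ is absolute.
\end{thm}

If $\GA_\e$ is not positive definite, then $0$ lies in its essential spectrum, and there are no eigenvalues below that spectrum to describe. The product $\rho e$ will be the normal derivative of a positive solution in the part of $\Om_\e$ to the left of $x$.

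\subsection{Arbitrary open sets}
In this subsection $\Om_\e$ is any non-empty open subset of $\R\times(0,\pi\e)$. Let $v$ be the bounded function that is harmonic in $\Om_\e$ and equals $\sin(y/\e)$ on the rest of the closed strip, in the generalized sense of section \ref{s:open}. Put
\[
v=\sum_{n\ge1}v_n(x)\sin\frac{ny}\e,\qquad
\BS_\e=-\frac{d^2}{dx^2}+\e^{-2}\Bigl(v_1-\sum_{n\ge2}v_n^2\Bigr)\quad\text{on }L^2(\R).
\]
Let $\Pi_0\chi=\chi(x)\sqrt{2/(\pi\e)}\,\sin(y/\e)$.

\begin{thm}\label{t:open}
The potential of $\BS_\e$ takes values in $[0,\e^{-2}]$. For all $\e,k>0$,
\begin{equation}\label{e:open}
\|(\GA_\e+k^2)^{-1}-\Pi_0(\BS_\e+k^2)^{-1}\Pi_0^*\|\le C\e/k .
\end{equation}
For each $j$, either $\lambda_j(\GA_\e)=\lambda_j(\BS_\e)=0$, or
\[
|\lambda_j(\GA_\e)^{-1/2}-\lambda_j(\BS_\e)^{-1/2}|\le C\e .
\]
The constant $C$ is absolute.
\end{thm}

We do not claim that \eqref{e:off} and \eqref{e:open} are sharp, and we do not know whether theorem \ref{t:exact} extends to all open sets.

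\subsection{The classical potential}
We return to the domains defined by $h$. Let $\Pi$ be the isometry given by the mode $\sqrt{2/(\e h)}\,\sin(\pi y/(\e h))$. Put
\begin{gather*}
\BB_\e=-\frac{d^2}{dx^2}+\frac1{\e^2}\Bigl(\frac{\pi^2}{h^2}-1\Bigr),\\
\CR(\e,k)=\|(\GA_\e+k^2)^{-1}-\Pi(\BB_\e+k^2)^{-1}\Pi^*\|,
\end{gather*}
where $\BB_\e$ is the Friedrichs extension from $C_0^\infty(I)$. Let $[h]_\beta$ be the H\"older seminorm of $h$ of order $\beta$ if $\beta\le1$, and that of $h'$ of order $\beta-1$ if $1<\beta\le2$.

\begin{thm}\label{t:expl}
1) Let $h$ be Lipschitz with constant $L$, and let $\theta=L\e\le1$. If $k\ge0$ and $\BB_\e+k^2$ is positive definite, then
\[
\CR(\e,k)\le C\bigl(\e^2+\theta\|(\BB_\e+k^2)^{-1}\|\bigr).
\]
Moreover,
\[
|\lambda_j(\GA_\e)-\lambda_j(\BB_\e)|\le C\theta\lambda_j(\BB_\e)
\qquad\text{whenever }\lambda_j(\BB_\e)\le2\e^{-2}.
\]
If $h'^2\le K(\pi-h)$ and $K\e^2\le1$, the same holds with $\theta=K\e^2$. If $I$ is finite and $\inf h>0$, all this remains true when both operators have Neumann conditions at $x=a,b$.

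2) Let $2/3\le\beta\le2$ and $\gamma=\min\{\beta,\,3-2/\beta\}$. Let $h$ be defined on $\R$, with $0<h_0\le h\le\pi$ and $[h]_\beta\le K$. Then
\begin{equation}\label{e:hol}
\CR(\e,1)\le C(\beta,K,h_0)\,\e^\gamma .
\end{equation}
If $\beta>2/3$ and $\sup_Ih=\pi$, then $(\lambda_j(\GA_\e)+1)/(\lambda_j(\BB_\e)+1)\to1$ as $\e\to0$, for each $j$.
\end{thm}

The operator used in \cite{FS1,FS2} is $\BB^{FS}_\e=\BB_\e+(\pi^2/3+1/4)h'^2/h^2$.

\begin{cor}\label{c:FS}
Let $0\in I$, let $h$ be Lipschitz, and let $\pi-h(x)\ge c\min\{|x|^m,1\}$. Put $\alpha=2/(m+2)$. With either of the end conditions of theorem \ref{t:expl}, 1),
\[
\CR(\e,0)=O(\e^2+\e^{1+2\alpha}),\qquad
\|\GA_\e^{-1}-\Pi(\BB_\e^{FS})^{-1}\Pi^*\|=O(\e^2+\e^{4\alpha}).
\]
Both quantities are $O(\e^2)$ if $m\le2$, or if $h'^2\le K(\pi-h)$.
\end{cor}

When $h'/h$ is bounded, the second bound is of the kind provided by the method of \cite{KRRS}. The first is smaller for $m>2$. In the Dirichlet case the corollary allows $h$ to vanish at the ends of $I$. Whether the reduction of the resolvent survives in that situation was left open in \cite[section 6]{FS1}.

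\begin{thm}\label{t:sharp}
1) Fix $h$ and $k\ge0$, with $\GA_\e+k^2$ positive definite. For small $\e$ and every mode $e$,
\[
\|P_e^\perp(\GA_\e+k^2)^{-1}P_e^\perp\|\ge c(h,k)\e^2 .
\]

2) Fix $\beta\in[2/3,2]$, $K>0$ and $h_0<\pi$, and let $I=\R$. For each small $\e$ there is $h$ as in theorem \ref{t:expl}, 2) with $\CR(\e,1)\ge c(\beta,K)\e^\gamma$.

3) For each $\beta<2/3$ there is a function $1\le h\le\pi$ on $\R$, with $[h]_\beta<\infty$ and with $x=0$ as its only point of global maximum, such that $\lambda_1(\BB_\e)\to\infty$ and
\[
\limsup_{\e\to0}\lambda_1(\GA_\e)/\lambda_1(\BB_\e)=\infty .
\]
\end{thm}

\section{General scheme}

We dilate both variables by $1/\e$ and drop the index $\e$. The domain $\Om$ then lies in $S=\R\times(0,\pi)$. The profile becomes $H(x)=h(\e x)$, on an interval that we again call $I=(a,b)$, and $k$ becomes $\kappa=\e k$. Bounds for resolvents must be multiplied by $\e^2$ on returning to the original variables. Put $g=\pi-H$, $V_0=\pi^2H^{-2}-1\ge2g/\pi$, and
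\[
\ga[\psi]=\int(|\nabla\psi|^2-\psi^2)\,dxdy,\qquad \gb[\chi]=\int(\chi'^2+V_0\chi^2)\,dx .
\]
A subscript $\kappa$ on a form means that $\kappa^2\|\cdot\|^2$ is added.

Let $\la\cdot,\cdot\ra$ and $|\cdot|_0$ be the scalar product and the norm in $y\in(0,\pi)$. Put $\vp=\sqrt{2/\pi}\sin y$, and $\vp_H=\sqrt{2/H}\sin(\pi y/H)$ for $y<H$. We use two decompositions, both orthogonal in $y$:
\[
\psi=f(x)\vp+\psi^\perp=f_H(x)\vp_H+\psi^\sharp .
\]
Expansion in sine series gives
\begin{gather}
\ga[\psi]\ge\|f'\|^2+\tfrac34\|\nabla\psi^\perp\|^2,\qquad
\ga[\psi]\ge3\|\psi^\perp\|^2,\qquad \ga[\psi]\ge\|\psi_x\|^2,\label{e:1}\\
|\psi_y|_0^2-|\psi|_0^2\ge V_0|\psi|_0^2+\tfrac34|\psi^\sharp_y|_0^2
\ge V_0|\psi|_0^2+3\pi^2H^{-2}|\psi^\sharp|_0^2 .\label{e:2}
\end{gather}
Since $|\vp_H'|_0^2-1=V_0$ and $\vp_H\ge0$, we also have $|\vp_H-\vp|_0^2\le V_0$.

\begin{lem}\label{l:slit}
If $\psi\in C_0^\infty(S)$ vanishes on $\{t\}\times(\pi-d,\pi)$, then
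\[
d^2f(t)^2\le C\int_t^{t+d}|\nabla\psi^\perp|_0^2\,dx .
\]
\end{lem}
\begin{proof}
On this segment $\psi^\perp=-f(t)\vp$, so the integral of $(\psi^\perp)^2$ over it is at least $cd^3f(t)^2$. Now apply the trace inequality in the square $(t,t+d)\times(\pi-d,\pi)$, on whose upper side $\psi^\perp=0$.
\end{proof}

\begin{prop}\label{p:abs}
Let $A,B$ be the operators of the forms $\ga_\kappa,\gb_\kappa$, and let $\Pi,J$ be isometries. The hypotheses below need only hold on form cores. For the bounds on inverses, $A$ and $B$ are assumed positive definite.

1) If $\ga_\kappa[\psi]\ge(1+\theta)^{-1}\gb_\kappa[\Pi^*\psi]+\nu\|\psi-\Pi\Pi^*\psi\|^2$, then
\[
A^{-1}\le\Pi B^{-1}\Pi^*+\theta\|B^{-1}\|+\nu^{-1},\qquad
\lambda_j(A)\ge\min\{\lambda_j(B)/(1+\theta),\nu\}.
\]

2) If $\ga_\kappa[J\chi]\le(1+\theta)\gb_\kappa[\chi]$ and $\|J\chi-\Pi\chi\|^2\le\theta\gb_\kappa[\chi]$, then
\[
A^{-1}\ge\Pi B^{-1}\Pi^*-1-2\theta\|B^{-1}\|,\qquad \lambda_j(A)\le(1+\theta)\lambda_j(B).
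\]
\end{prop}
\begin{proof}
Use the min-max principle and the formula
\begin{equation}\label{e:var}
(A^{-1}F,F)=\sup_\psi\bigl(2(F,\psi)-\ga_\kappa[\psi]\bigr).
\end{equation}
This gives 1) at once. In case 2) it gives $A^{-1}\ge(1+\theta)^{-1}JB^{-1}J^*$. Since $\|(J-\Pi)B^{-1/2}\|^2\le\theta$, we have
\[
\|JB^{-1}J^*-\Pi B^{-1}\Pi^*\|\le2(\theta\|B^{-1}\|)^{1/2}\le1+\theta\|B^{-1}\| .\qedhere
\]
\end{proof}

\section{Proof of theorem \ref{t:exact}}\label{s:exact}

Let $\CE$ be $H^1_0(\Om)$ with the scalar product $\ga$. We write points as $(t,y)$. A \emph{solution} means a solution of $Z_{tt}+Z_{yy}+Z=0$. In a vertical slab of width less than $\pi$ a suitable shift of $\cos t$ is a positive solution, so the maximum principle holds there. Every boundary point of $\Om$ lies on a segment contained in the complement, and is therefore regular. Thus solutions with zero boundary data in the $H^1$ sense vanish continuously at the boundary.

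\subsection{A Carleson type estimate}
\begin{lem}\label{l:carl}
Let $r\le1$, and let $H\ge\delta>0$ on $[t_0-r,t_0+r]$. Let $Z\ge0$ be a solution in $\Om\cap\{|t-t_0|<r\}$ that vanishes on $\partial\Om$. Then
\[
\sup_yZ(t_0,y)\le C(r,\delta)Z(t_0,\delta/2).
\]
\end{lem}
\begin{proof}
Let $B=Z(t_0,y_0)>0$. By the maximum principle, the component of $\{Z>\frac B2\cos(t-t_0)\}$ that contains $(t_0,y_0)$ leaves the slab $|t-t_0|\le r/2$. Suppose it does so to the right. Then $Z\ge B/4$ on a simple polygonal arc in $\Om$ that joins the vertical sides of $(t_0,t_0+r/2)\times(0,\pi)$.

Let $O$ be the part of this rectangle that the arc separates from the top. Every point of $O$ has a point of the arc above it, so $O\subset\Om$. As $Z$ is superharmonic,
\[
Z\ge\frac B4\,\sin\frac{2\pi(t-t_0)}r\,\frac{\sinh(2\pi y/r)}{\sinh(2\pi^2/r)}\quad\text{in }O .
\]
Put $t_1=t_0+r/4$. If the arc misses $\{t_1\}\times(0,\delta/2]$, then $(t_1,\delta/2)\in O$, and $Z(t_1,\delta/2)\ge cB$. If it meets this segment, the same bound follows from the Harnack inequality at the flat boundary $y=0$. The interior Harnack inequality completes the proof.
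\end{proof}

\subsection{Construction of $e$ and $\rho$}
Take non-zero $F_n\ge0$ in $C_0^\infty(\Om)$ whose supports move to the end $t=a$. Normalize $Z^n=\GA^{-1}F_n>0$ by $Z^n(z_0)=1$, at a fixed point $z_0\in\Om$. By Harnack's inequality and lemma \ref{l:carl}, the $Z^n$ are eventually uniformly bounded over each compact subinterval of $I$.

Let $\zeta(t)$ be smooth, equal to $0$ near $a$ and to $1$ near $b$. For large $n$ we have $\ga[\zeta Z^n]=\int\zeta'^2(Z^n)^2$, which is bounded. So a subsequence converges locally uniformly to a solution $Z>0$, and $\zeta Z^n\to\zeta Z$ weakly in $\CE$ for every such $\zeta$.

For $x\in I$ let $E_x$ be the orthogonal projection in $\CE$ onto
\[
\CE_x=\{\psi\in\CE:\psi=0\text{ for }t\ge x\}.
\]
Taking $\zeta=1$ for $t\ge x$, put
\[
Y_x=(1-E_x)(\zeta Z),\qquad Z_x=Z-Y_x .
\]
The function $Y_x$ is the unique minimizer of $\ga$ among the elements of $\CE$ that equal $Z$ for $t\ge x$. Comparison with $|Y_x|$ shows that $Y_x\ge0$. The function $Z_x$ is the limit of $E_xZ^n$. These solve Dirichlet problems with sources $F_n\ge0$, so $Z_x\ge0$. Thus $0\le Z_x\le Z$, and $Z_x$ is a solution for $t<x$ and vanishes for $t\ge x$. Define
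\[
p(x,y)=-\partial_tZ_x(x-0,y)\quad(0<y<H(x)),\qquad \rho(x)=|p(x,\cdot)|_0,\qquad e=p/\rho .
\]
Comparison of $Z_x$ with a multiple of $\sin(x-t)$ shows that $p\ge0$ is bounded, locally uniformly in $x$. Green's formula for $\psi\in C_0^\infty(\Om)$, followed by closure, gives
\begin{equation}\label{e:green}
\ga[Y_x,\psi]=\la p(x),\psi(x)\ra,\qquad\psi\in\CE .
\end{equation}
In particular, $p$ is measurable.

\subsection{The identity in \eqref{e:exact}}
Put $\tau(x)=\ga[Y_x]>0$. For $x\le x'$ we have $(1-E_{x'})Y_x=Y_{x'}$. Hence
\[
\ga[Y_x,Y_{x'}]=\tau(x'),\qquad
\tau(x)-\tau(x')=\sup_{\psi\in\CE_{x'}}\frac{\la p(x),\psi(x)\ra^2}{\ga[\psi]} .
\]
For $\psi\in\CE_{x'}$, \eqref{e:1} gives $|\psi(x)|_0^2\le(x'-x)\ga[\psi]$. Therefore $\tau(x)-\tau(x')\le(x'-x)\rho(x)^2$, and $\tau$ is locally Lipschitz.

For the opposite bound take $\psi=\xi(t)\eta(y)$ with $\eta\in C_0^\infty(0,H(x))$. Here $\xi$ rises linearly from $0$ to $1$ on a short fixed interval ending at $x$, and falls linearly to $0$ on $[x,x']$. Then $\ga[\psi]=|\eta|_0^2/(x'-x)+O(1)$ as $x'\downarrow x$. Letting $\eta$ approximate $p(x)$, we see that the right derivative of $\tau$ at $x$ equals $-\rho(x)^2$.

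The union of the $\CE_x$ is dense in $\CE$, so $\tau(b-0)=0$. Thus
\[
\tau(x)=\int_x^b\rho^2dt .
\]
By \eqref{e:green}, $\tau(x)\le\rho(x)|Z(x)|_0$, so $1/\rho$ is locally bounded.

For bounded $\chi$ with compact support in $I$, \eqref{e:green} gives $\GA^{-1}\Pi_e\chi=\int\chi(x)\rho(x)^{-1}Y_x\,dx$. Consequently,
\[
(\GA^{-1}\Pi_e\chi,\Pi_e\chi)
=\iint\frac{\chi(x)\chi(x')}{\rho(x)\rho(x')}\,\tau(\max\{x,x'\})\,dxdx'
=\int_I\rho(t)^2\Bigl(\int_a^t\frac\chi\rho\Bigr)^2dt .
\]
This says that the operator $(\BK\xi)(x)=\rho(x)^{-1}\int_x^b\rho\xi\,dt$ is bounded, and that $\Pi_e^*\GA^{-1}\Pi_e=\BK\BK^*$. Both $\BK$ and $\BK^*$ are injective. The form domain of $\BQ_\rho$ is the range of $\BK$, and the form equals $\|\xi\|^2$ at $\chi=\BK\xi$. Hence $\BK\BK^*=\BQ_\rho^{-1}$.

\subsection{The shape of the mode}
Put $g=\pi$ outside $I$, and
\[
D(x)=\sup_{t\le x}\,g(t)\exp((t-x)/2).
\]
We have $D>0$, since otherwise $\Om$ would contain a half-strip of width $\pi$, and $\GA$ would not be positive definite.

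\begin{lem}\label{l:shape}
$|e(x)-\vp|_0\le CD(x)$ for all $x\in I$.
\end{lem}
\begin{proof}
Take $x=0$. Write $D=D(0)$ and $w=Z_0/\rho(0)$. Let $N$ be the largest integer with $D\exp((N+2)/2)\le0.3$. We may assume that $N\ge3$, since otherwise $D\ge c$. On $[-N-2,0]$ we have $H\ge\pi-0.3>\ell:=2\pi/\sqrt5$.

The function $\omega(t)=\int_0^\ell w\sin(\pi y/\ell)\,dy$ satisfies $\omega''\le\omega/4$, because $w(t,\ell)\ge0$. Also $\omega(0)=0$ and $|\omega'(0)|\le C$. Hence $\omega(t)\le C\exp(|t|/2)$. By Harnack's inequality and lemma \ref{l:carl},
\[
w(-n,y)\le C\exp(n/2),\qquad 1\le n\le N+1 .
\]

For $1\le n\le N$ let $w_n$ be the solution in the full rectangle $R_n=(-n-1,-n+1)\times(0,\pi)$ with the same boundary values as $w$. Then $w\le w_n$. Separation of variables in $R_n$ gives $w(-n,y)\le C\exp(n/2)\sin y$. Since $\sin y$ and $t\sin y$ are solutions, it follows that
\[
w_n\le C\exp(n/2)\sin y\quad(n\le N-1),\qquad w_1\le C|t|\sin y .
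\]
On $R_n\setminus\Om$ we have $\sin y\le g(t)\le CD\exp(n/2)$. The maximum principle in $R_n\cap\Om$ now gives
\begin{equation}\label{e:wn}
0\le w_n-w\le CD\exp(n)\quad(n\le N-1),\qquad w_1-w\le CD\sin|t| .
\end{equation}

Put $z_n=|w^\perp(-n)|_0$. Then $z_0=0$, and $z_N\le C\exp(N/2)\le CD\exp(N)$ by the choice of $N$. Separation of variables and \eqref{e:wn} yield
\[
z_n\le\frac{z_{n-1}+z_{n+1}}{2\cosh\sqrt3}+CD\exp(n),\qquad1\le n\le N-1 .
\]
Consider an index at which $z_n\exp(-n)$ is maximal. Since $\cosh1<\cosh\sqrt3$, this maximum is at most $CD$. In particular $z_2\le CD$, and so $|\partial_tw_1^\perp(0)|_0\le CD$.

By \eqref{e:wn}, $|e(0,y)+\partial_tw_1(0,y)|\le CD$ for all $y$. Therefore $|e(0)^\perp|_0\le CD$. As $e(0)$ is a non-negative unit vector, the lemma follows.
\end{proof}

\subsection{End of the proof}
Let $\psi\in C_0^\infty(\Om)$. For $t\le x$ we have $f(x)^2\le2f(t)^2+2(x-t)\int_t^xf'^2$. Together with lemma \ref{l:slit}, this gives
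\[
D(x)^2f(x)^2\le C\int_\R\exp(-|x-s|/2)\bigl(|\nabla\psi^\perp(s)|_0^2+f'(s)^2\bigr)ds .
\]
Integrating in $x$, and using \eqref{e:1} and lemma \ref{l:shape}, we obtain
\[
\|P_e^\perp\psi\|\le\|\psi-fe\|\le\|\psi^\perp\|+C\|Df\|\le C\ga[\psi]^{1/2}.
\]
So $\|P_e^\perp\GA^{-1/2}\|\le C$. This proves the bound in \eqref{e:exact}, and also \eqref{e:off}.

The polar decomposition of $\GA^{-1/2}\Pi_e$ is $U\BQ_\rho^{-1/2}$, with an isometry $U$. Thus
\[
\GA^{-1}-U\BQ_\rho^{-1}U^*=\GA^{-1/2}P_e^\perp\GA^{-1/2},
\]
and this operator lies between $0$ and $C$. The min-max principle gives \eqref{e:eig}. \qed

\section{Proof of theorem \ref{t:open}}\label{s:open}

\subsection{The cell problem}
Let $u$ be the increasing limit of $\Delta_\Om^{-1}(\vp1_{|x|<n})$, extended by zero. Then $0\le u\le\vp$, and $\Delta u=\vp$ in $\Om$. Testing with $\phi\min\{u/\eta,1\}$, where $\phi\ge0$, and letting $\eta\to0$, shows that $\Delta u\le\vp$ in $S$. Put $v=\vp-u$. Up to the factor $\sqrt{2/\pi}$, this is the function of theorem \ref{t:open}. Let $v_n$ be its coefficients with respect to $\sqrt{2/\pi}\sin ny$, and put $\sigma=v_1\in[0,1]$. The potential of $\BS$ is $V=\sigma-|v^\perp|_0^2$. We claim that
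\begin{equation}\label{e:cell}
|\sigma'|\le\sigma,\quad|v_n|\le\sigma,\quad|v|_0^2\le\min\{\sigma,C\sigma^{3/2}\},\quad c\sigma\le V\le\sigma .
\end{equation}

We have $\Delta v\ge0$ in $S$, and $|\sin ny|\le n\sin y$. Hence the measure $\mu=-\sigma''+\sigma$ is non-negative, and $|-v_n''+n^2v_n|\le n\mu$. Convolution with $(2n)^{-1}\exp(-n|x|)$ gives the first two bounds. The bound $|v|_0^2\le\sigma$ follows from $0\le v\le\vp$.

Let $\zeta$ be a cutoff of unit width with $\zeta(x)=1$. Since $\int\nabla v\cdot\nabla(\zeta^2u)=0$,
\[
\int|\nabla(\zeta v)|^2=\int\nabla v\cdot\nabla(\zeta^2\vp)+\int\zeta'^2v^2\le C\sigma(x).
\]
By the trace inequality, $\sum nv_n(x)^2\le C\sigma(x)$. So $|v|_0^2\le N\sigma^2+C\sigma/N$ for all $N\ge1$, and we take $N=\sigma^{-1/2}$. Finally, $V\ge\max\{\sigma^2,\sigma-C\sigma^{3/2}\}\ge c\sigma$. This proves \eqref{e:cell}.

For $\psi\in C_0^\infty(\Om)$, the ground state substitution $\psi=u\phi$ gives $\ga[\psi]\ge\int\psi^2v/u\ge\int\psi^2v/\vp$. Writing $f\vp=\psi-\psi^\perp$, we deduce
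\begin{equation}\label{e:hardy}
\int\sigma f^2dx\le2\ga[\psi]+2\|\psi^\perp\|^2\le C\ga[\psi].
\end{equation}

\subsection{A one-dimensional estimate}
The bound \eqref{e:open} is trivial for $\kappa\ge1$, so let $\kappa<1$. Take $F\in L^2(S)$ with $\|F\|=1$. Put $F_1=\la F,\vp\ra$ and $\chi=(\BS+\kappa^2)^{-1}F_1$. The energy identity gives $\int\sigma\chi^2\le C\kappa^{-2}$. We claim that
\begin{equation}\label{e:1d}
\int(\sigma\chi'^2+\sigma^2\chi^2+\chi''^2)\,dx\le C/\kappa .
\end{equation}

Let $\BG$ be the convolution with $(2\kappa)^{-1}\exp(-\kappa|x|)$. The resolvent of $\BS$ preserves positivity, so the resolvent identity gives $\BG(V|\chi|)\le\BG|F_1|$. From $\chi=\BG(F_1-V\chi)$ we then get $|\chi'|\le2\kappa\BG|F_1|$. Therefore
\[
\int V|\chi\chi'|\le2\kappa\bigl(\BG(V|\chi|),|F_1|\bigr)\le2\kappa\|\BG\|=2/\kappa .
\]
Multiplying the equation for $\chi$ by $\sigma\chi$, we find
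\[
\int(\sigma\chi'^2+\sigma V\chi^2)\le\|\sigma\chi\|+\int\sigma|\chi\chi'| .
\]
By \eqref{e:cell}, this bounds the first two terms in \eqref{e:1d}. The equation then bounds the third.

\subsection{End of the proof}
We have $u\chi\in H^1_0(\Om)$. For $\psi\in H_0^1(\Om)$ the equation for $u$ gives
\begin{equation}\label{e:id}
\ga[u\chi,\psi]=\int\bigl(\chi v\psi+\chi'(u\psi_x-\psi u_x)\bigr)dxdy .
\end{equation}
In particular, $\ga[u\chi]=\int(|u|_0^2\chi'^2+(V-\sigma^2)\chi^2)\,dx$. Here $0\le1-|u|_0^2\le2\sigma$. Also $|(F,v\chi)|\le\|\sigma^{1/2}\chi\|\le C/\kappa$. Hence, by \eqref{e:1d},
\begin{equation}\label{e:diag}
2(F,u\chi)-\ga_\kappa[u\chi]=(F_1,\chi)+O(1/\kappa).
\end{equation}

Let $r(\psi)=(F,\psi)-\ga_\kappa[u\chi,\psi]$ for $\psi\in C_0^\infty(\Om)$. We use \eqref{e:id} and the equation for $\chi$, and integrate $\chi'\psi^\perp v_x$ by parts. This gives
\begin{align*}
r(\psi)={}&(F,\psi^\perp)+\int\Bigl(-\chi|v^\perp|_0^2f-\chi\la v,\psi^\perp\ra+\kappa^2\chi\la v,\psi\ra\Bigr)dx\\
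&+\int\Bigl(\chi'\la v,\psi_x+\psi_x^\perp\ra-\chi'\sigma'f+\chi''\la v,\psi^\perp\ra\Bigr)dx .
\end{align*}
By \eqref{e:cell},
\[
|v^\perp|_0^2\le C\sigma^{3/2},\qquad |\la v,\psi^\perp\ra|\le C\sigma|\psi_y^\perp|_0,\qquad |v|_0\le\sigma^{1/2}\le1 .
\]
Apply the Cauchy--Schwarz inequality to each term, together with \eqref{e:1}, \eqref{e:hardy} and \eqref{e:1d}. The result is $|r(\psi)|^2\le C\kappa^{-1}\ga_\kappa[\psi]$.

By \eqref{e:var}, $((\GA+\kappa^2)^{-1}F,F)$ exceeds the left side of \eqref{e:diag} by exactly $\sup_\psi r(\psi)^2/\ga_\kappa[\psi]$. This proves \eqref{e:open}.

Let $\lambda\le\lambda'$ be the two $j$-th min-max values. By \eqref{e:open},
\[
(\lambda+\kappa^2)^{-1}-(\lambda'+\kappa^2)^{-1}\le C/\kappa\qquad\text{for all }\kappa>0 .
\]
If $\lambda=0$, this forces $\lambda'=0$. Otherwise take $\kappa^2=\lambda$. Then
\[
\lambda^{-1/2}-\lambda'^{-1/2}\le\lambda^{-1/2}\frac{\lambda'-\lambda}{\lambda'+\lambda}\le2C .\eqno\qed
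\]

\section{Proof of theorem \ref{t:expl} and corollary \ref{c:FS}}

\subsection{Lower bounds for the form}
Let $H$ be Lipschitz with constant $l$. Then $|\partial_x\vp_H|_0\le2l/H$, and
\[
f_H'=\la\psi_x,\vp_H\ra+\la\psi^\sharp,\partial_x\vp_H\ra .
\]
So $f_H'^2\le(1+l^2)(|\psi_x|_0^2+4H^{-2}|\psi^\sharp|_0^2)$, and \eqref{e:2} gives
\begin{equation}\label{e:low1}
\ga_\kappa[\psi]\ge(1+l^2)^{-1}\gb_\kappa[f_H]+2\|\psi^\sharp\|^2 .
\end{equation}
For arbitrary $H$ we have $\ga[\psi]\ge\gb[f]$ by \eqref{e:2}. Combining this with \eqref{e:1}, we get
\begin{equation}\label{e:low2}
\ga_\kappa[\psi]\ge(1-\delta)\gb_\kappa[f]+3\delta\|\psi^\perp\|^2,\qquad0<\delta<1 .
\end{equation}

\subsection{Trial modes}
Let $\Theta\ge0$ be a locally Lipschitz mode that vanishes at $y=0$ and for $y\ge H$. Then
\[
\ga[\chi\Theta]=\int(\chi'^2+W\chi^2)\,dx,\qquad W=|\nabla\Theta|_0^2-1 .
\]
By \eqref{e:2}, $|\Theta-\vp_H|_0^2\le W-V_0$. So part 2) of proposition \ref{p:abs} applies, with $J\chi=\chi\Theta$, as soon as
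\begin{equation}\label{e:need}
\int(W-V_0)\chi^2dx\le\theta\,\gb_\kappa[\chi].
\end{equation}

The choice $\Theta=\vp_H$ gives $W-V_0\le4H'^2/H^2$. For rough $H$ we do better by smoothing the profile at the scale of the distance to the boundary.

\begin{lem}\label{l:mode}
Let $0\le H\le\pi$ be Lipschitz on $\R$ with constant at most $1$, and positive on $I$. There is a mode $\Theta$ as above with
\[
W-V_0\le CH^{-3}\Gamma,\qquad\Gamma(x)=\int_{|t|<H(x)}\frac{|H(x+t)-H(x)|^2}{t^2}\,dt .
\]
\end{lem}
\begin{proof}
Put $G(x,s)=(2s)^{-1}\int_{x-s}^{x+s}H\,dt$. Then $|G-H|\le s/2$, and
\[
|G_x|+|G_s|\le\frac{|H(x+s)-H(x)|+|H(x-s)-H(x)|}s+\frac{|G-H|}s .
\]
By Hardy's inequality,
\[
\int_0^{H}\bigl(G_x^2+G_s^2+s^{-2}(G-H)^2\bigr)ds\le C\Gamma .
\]
For $0<y<H(x)$ let $\Theta_0=\sin\bigl(\pi y/G(x,H(x)-y)\bigr)$. This function is non-negative, it vanishes at $y=0$ and $y=H$, and $|\Theta_0|_0^2\ge cH$. Differentiating, we get
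\[
|\partial_x\Theta_0|_0^2+\bigl|\partial_y\bigl(\Theta_0-\sin(\pi y/H)\bigr)\bigr|_0^2\le CH^{-2}\Gamma .
\]
Take $\Theta=\Theta_0/|\Theta_0|_0$. Then $|\Theta_x|_0\le|\partial_x\Theta_0|_0/|\Theta_0|_0$. The quantity $|\partial_y\Theta_0|_0^2-\pi^2H^{-2}|\Theta_0|_0^2$ does not change when $\sin(\pi y/H)$ is subtracted from $\Theta_0$. These two facts give the bound.
\end{proof}

To estimate $\Gamma$, put
\[
\Gamma_+(x)=\int_{|t|<\pi}\frac{(g(x)-g(x+t))_+^2}{t^2}\,dt,\qquad
\omega=\sup_{x,\ |t|\le\pi}|g(x+t)-g(x)| .
\]
Split the double integral $\int\Gamma\chi^2$ according to the sign of $g(x+t)-g(x)$. Where this sign is positive, use $\chi(x)^2\le2\chi(x+t)^2+2|t\int_x^{x+t}\chi'^2|$ and interchange $x$ and $x+t$. We obtain
\begin{equation}\label{e:av}
\int\Gamma\chi^2dx\le3\int\Gamma_+\chi^2dx+C\omega^2\int\chi'^2dx .
\end{equation}
Since $g\ge0$, the numerator in $\Gamma_+(x)$ never exceeds $g(x)^2$. Hence, if $|g'|\le l$ on $[x-\pi,x+\pi]$, then
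\begin{equation}\label{e:plus}
\Gamma_+(x)\le\min\{4l\,g(x),\,2\pi l^2\}.
\end{equation}

\subsection{Proof of part 1)}
Here $l=L\e$. Extend $H$ to $\R$ by even reflections in the ends of $I$. Where $H\le\pi/2$, we have $H^{-3}\Gamma\le2l^2H^{-2}\le Cl^2V_0$. On the remaining set we use \eqref{e:av} and \eqref{e:plus}. This gives \eqref{e:need} with $\theta=Cl$. Now \eqref{e:low1} and proposition \ref{p:abs} yield both assertions.

If $h'^2\le K(\pi-h)$, then $l^2\le\pi K\e^2$. The mode $\vp_H$ satisfies \eqref{e:need} with $\theta=CK\e^2$, and we conclude as before.

In the Neumann case we reflect $\chi$ together with $H$, and apply \eqref{e:av} over one period. Nothing else changes.

\subsection{Proof of part 2)}
We may assume that $\e$ is small. Now $\kappa=\e$ and $[g]_\beta\le\eta:=K\e^\beta$. The case $\beta=1$ is contained in part 1).

Let $\beta>1$. From $g(x\pm t)\ge0$ we get $|g'(x)|\le g(x)/t+\eta t$ for $t\ge1$. So $|g'|\le C\max\{\eta,\sqrt{\eta g(x)}\}$ on $[x-\pi,x+\pi]$. By \eqref{e:plus}, $\Gamma_+\le C\eta g$. Also $\omega^2+\sup g'^2\le C\eta$. Thus both parts of proposition \ref{p:abs} apply with $\theta=C\e^\beta$, the first by \eqref{e:low1}.

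Let $2/3\le\beta<1$. Put $\hat g(x)=\sup_t(g(x+t)-|t|)$. This function is Lipschitz with constant $1$, $[\hat g]_\beta\le\eta$, $\hat g\le\pi-h_0$, and
\[
0\le\hat g-g\le C\eta^{1/(1-\beta)}\le C\e^{\gamma}\kappa^2 .
\]
The last step uses $\beta/(1-\beta)-2=(3\beta-2)/(1-\beta)\ge\gamma$. Apply lemma \ref{l:mode} and \eqref{e:av} to the profile $\pi-\hat g\le H$. For this profile $\omega^2\le C\e^{2\beta}$, and
\[
\Gamma_+\le\int_\R\frac{\min\{\hat g,\eta|t|^\beta\}^2}{t^2}\,dt
\le C\e\,\hat g^{\,2-1/\beta}\le C\e\kappa^{2-2/\beta}(\hat g+\kappa^2)=C\e^\gamma(\hat g+\kappa^2).
\]
So \eqref{e:need} holds with $\theta=C\e^\gamma$.

In the other direction, \eqref{e:low2} with $\delta=\kappa$ gives
\[
(\GA+\kappa^2)^{-1}\le\Pi_0(\BB+\kappa^2)^{-1}\Pi_0^*+C/\kappa .
\]
Since $|\vp_H-\vp|_0^2\le V_0$, replacing $\Pi_0$ by $\Pi$ costs another $C/\kappa$. In the original variables this error is $C\e\le C\e^\gamma$. This proves \eqref{e:hol}.

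Finally, let $\beta>2/3$ and $\sup_Ih=\pi$. The upper bound for the ratio of eigenvalues follows from \eqref{e:need}, since $\theta\to0$. For the lower bound, note that $\e^2\lambda_j(\BB_\e)\to0$, and use \eqref{e:low2} with an arbitrarily small fixed $\delta$. \qed

\subsection{Proof of corollary \ref{c:FS}}
For $|x|\ge\e^\alpha$ the potential of $\BB_\e$ is at least $c\e^{-2\alpha}$. We also have
\begin{equation}\label{e:poin}
\int_{|x|<r}\chi^2\le Cr^2\int\chi'^2+C\int_{r<|x|<2r}\chi^2 .
\end{equation}
Taking $r=\e^\alpha$ gives $\|\BB_\e^{-1}\|\le C\e^{2\alpha}$. Theorem \ref{t:expl} now gives the bounds for $\CR(\e,0)$.

As forms, $h'^2/h^2\le C(1+\e^2\BB_\e)$. Therefore $\BB_\e\le\BB_\e^{FS}\le(1+C\e^{2\alpha})\BB_\e$, and the inverses differ by $O(\e^{4\alpha})$. If $h'^2\le K(\pi-h)$, the factor $1+C\e^{2\alpha}$ improves to $1+C\e^2$. It remains to note that $1+2\alpha\ge\min\{2,4\alpha\}$. \qed

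\section{Proof of theorem \ref{t:sharp}}

\subsection{Part 1)}
The domain $\Om_\e$ contains a rectangle $I'\times(0,\e h_1)$, with $I'$ and $h_1$ independent of $\e$. Let $\psi_i=\chi(x)\phi_i(y)$, $i=1,2$. Here $\chi\in C_0^\infty(I')$ is fixed and normalized, and $\phi_1,\phi_2$ are the first two normalized Dirichlet eigenfunctions on $(0,\e h_1)$. By Bessel's inequality, $\|\Pi_e^*\psi_1\|^2+\|\Pi_e^*\psi_2\|^2\le1$. So $\|P_e^\perp\psi_i\|^2\ge1/2$ for one value of $i$. The form of $\GA_\e+k^2$ at $\psi_i$ is $O(\e^{-2})$, and the claim follows.

\subsection{Part 2)}
For $\beta=2$ apply part 1) to $h\equiv\pi$. For $\beta<2$ we work in the dilated variables. Fix $\phi\in C_0^\infty(0,3)$ with $0\le\phi\le1$ and $\phi=1$ on $[1,2]$. Put
\[
g(x)=d\sum_{n\in\mathbb Z}\phi\bigl((x-nT)/\ell\bigr),\qquad d\le\ell\le\ell_0,\quad T\ge4\ell,
\]
where $\ell_0$ is a small absolute constant. Let $E=[\ell,2\ell]+T\mathbb Z$. We first show that
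\begin{equation}\label{e:tooth}
\ga[\psi]\ge\gb[f]+c\,\frac{d^2}\ell\int_Ef^2dx .
\end{equation}

By \eqref{e:2}, $\ga[\psi]\ge\gb[f]+\frac34\int X\,dx$, where $X=|\psi_x^\perp|_0^2+|\psi_y^\sharp|_0^2$. Let $x_1\in[\ell,2\ell]$ and $x_0=x_1-2\ell$, so that $g(x_1)=d$ and $g(x_0)=0$. We have $\psi^\perp=f_H(\vp_H)^\perp+(\psi^\sharp)^\perp$. In the layer $\ell<\pi-y<2\ell$,
\[
|(\psi^\sharp)^\perp|^2\le2\ell|\psi_y^\sharp|_0^2,\qquad
|(\vp_H)^\perp|\ge d/2\ \text{ at }x_1,\qquad(\vp_H)^\perp=0\ \text{ at }x_0 .
\]
Compare $\psi^\perp(x_1)$ with $\psi^\perp(x_0)$ in this layer, and use $f^2\le f_H^2+|\psi^\sharp|_0^2$. This gives
\[
d^2\ell f(x_1)^2\le C\ell\int_{-\ell}^{2\ell}X\,dx+C\ell^2\bigl(X(x_0)+X(x_1)\bigr).
\]
Integration in $x_1$ and summation over the periods give \eqref{e:tooth}.

Now choose
\[
(d,\ell,T)=\begin{cases}(c_0\e^2,\ \ell_0\e^{2/\beta-1},\ 4\ell),&\beta\le1,\\
(c_0\e^\beta,\ \ell_0,\ \e^{\beta-2}),&\beta>1.\end{cases}
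\]
For small $c_0$ we have $[h]_\beta\le K$. Moreover, $d/\ell\asymp\e^\gamma$, $d\ell/T\asymp\e^2$ and $\e T\to0$.

For a $T$-periodic potential $V\ge0$ with mean $\bar V$, the bottom of the spectrum of $-d^2/dx^2+V$ lies between $\bar V-\bar V^2T^2$ and $\bar V$. Indeed, if $\chi^2$ has mean $1$ over a period, then $\chi^2\ge1-2\int|\chi\chi'|$ on that period.

Put $\mu(s)=\lambda_1(\BB+sd\,1_E)$. By the last remark, $\mu(0)\asymp\e^2$ and $\mu(1)\ge(1+c)\mu(0)$. Since $\mu$ is concave, $\mu(s)\ge(1+cs)\mu(0)$ on $[0,1]$. By \eqref{e:tooth} and \eqref{e:1},
\[
\lambda_1(\GA)^{-1}\le\mu(cd/\ell)^{-1}+1/3 .
\]
Therefore
\[
\|(\BB+\e^2)^{-1}\|-\|(\GA+\e^2)^{-1}\|\ge c\e^{\gamma-2}-1/3 .
\]
As $\gamma<2$, this proves part 2).

\subsection{Part 3)}
We use the original variables, and let $\ga_\e$ be the form of $\GA_\e$. Since $\beta<2/3$, we can choose $m\ge2$ with $(m-1)/\beta\ge(3m+2)/2$. For large $n$ put
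\[
r_n=2^{-n^2},\quad\e_n=r_n^{(m+2)/2},\quad d_n=r_n^{m-1},\quad E_n=\{r_n/n\le|x|\le nr_n\}.
\]
The sets $E_n$ are disjoint. Fill $E_n$ with triangular teeth of height $d_n$ and half-base $d_n^{1/\beta}$, spaced at distance $\e_nd_n$. By the choice of $m$, the half-base is at most $r_n$ times the spacing. So the teeth are disjoint, and their mean height on $E_n$ is at most $Cr_n^m$.

Let $\pi-h$ be $\min\{|x|^m,1\}$ plus the sum of all the teeth. Then $[h]_\beta<\infty$, $h$ has its only maximum at $0$, and $\lambda_1(\BB_\e)\to\infty$. We have $\int_{|x|<r_n}(\pi-h)\,dx\le Cr_n^{m+1}$. A trial function supported in $|x|<r_n$ therefore gives
\[
\lambda_1(\BB_{\e_n})\le Cr_n^{-2}.
\]

Let $\e=\e_n$ and $f=\Pi_0^*\psi$. After the dilation, the spacing of the teeth in $E_n$ equals their height $d_n$. Apply lemma \ref{l:slit} at each apex, and use the bound for $f'$ in \eqref{e:1} between the apexes. This gives
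\[
\int_{E_n}f^2\le C\e_n^2d_n^{-1}\ga_\e[\psi]=Cr_n^3\,\ga_\e[\psi].
\]
By \eqref{e:2}, $\int_{|x|>nr_n}f^2\le Cn^{-m}r_n^2\,\ga_\e[\psi]$. On $|x|<r_n/n$ we use \eqref{e:poin}. Finally, $\|\psi^\perp\|^2\le\e_n^2\ga_\e[\psi]/3$. Altogether,
\[
\|\psi\|^2\le Cn^{-2}r_n^2\,\ga_\e[\psi].
\]
Hence $\lambda_1(\GA_{\e_n})/\lambda_1(\BB_{\e_n})\ge cn^2$. \qed

\end{document}
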